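\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\MEXIT}{\emph{MEXIT}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Multiple MEXIT: Simultaneous un-coupling times\\ for many stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two stochastic processes can be coupled so that, for every $t$, their probability of having separated by time $t$ equals the total variation distance between their laws up to $t$. This is the \MEXIT\ theorem. We extend it to many processes, asking for a single coupling which meets the total variation bound, up to a factor, for every pair and at every time. For $m$ processes a factor $O(\log^3 m\,\log\log m)$ can always be achieved, in discrete or continuous time and on any Polish state-space. No constant factor is possible, and neither is $O(\log m)$: some families require $(\log m)^{3/2-o(1)}$. For arbitrarily many processes run for $n$ time-steps, we show that the optimal factor is exactly $2n$.
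\end{abstract}

\noindent\textsc{Common random numbers; correlated sampling; grand coupling; low-diameter partition; maximal agreement coupling; MEXIT; un-coupling.}

\section{Introduction}\label{sec:intro}

The maximal couplings of \citet{Griffeath}, \citet{Pitman} and \citet{Goldstein} bring two processes together as early as their laws permit. \citet{EKRR} studied the opposite task of keeping two processes together for as long as their laws permit, and named the solution \MEXIT. Write $d_t(i,j)$ for the total variation distance between the laws of the paths of $X^i$ and $X^j$ up to time $t$. Under any coupling, the paths have separated by time $t$ with probability at least $d_t(i,j)$. The main theorem of \citet{EKRR} is that, for two processes, one coupling attains this bound for all $t$. They treat discrete time with Polish state-space, and continuous time with real c\`adl\`ag paths. The discrete-time problem was considered independently by \citet{Vollering}, and it reappears in the block verification method of \citet{Sun} for sampling from language models.

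This paper removes the restriction to two processes. With three or more, exact equality for all pairs can fail even after one time-step. We therefore say that a coupling of a family $(X^i)$ has \emph{ratio} $C$ if
\begin{equation}\label{eq:ratio}
\Prob{X^i\text{ and }X^j\text{ have separated by time }t}\quad\le\quad C\,d_t(i,j)\qquad\text{for all }i,j,t\,.
\end{equation}
The \MEXIT\ theorem says that any two processes have a coupling of ratio $1$.

Several special cases of \eqref{eq:ratio} are understood. If there is only one time, then ratio $2$ is achievable for any number of laws, and this is best possible (\citet{Broder}, \citet{KT}, \citet{AS}, \citet{Bavarian}). \citet{LA1} obtain the factor $7.56$ for the expectation of any one ultrametric cost. This covers a prescribed weighted average of \eqref{eq:ratio} over $t$, using a coupling that depends on the weights. For one-dimensional Brownian motions, \citet{HJ} achieve \MEXIT\ between the driftless motion and all drifted ones at once, while \citet{LA2} give a pairwise near-maximal coalescing coupling of all starting points. These results suggest that a universal constant might suffice in \eqref{eq:ratio}. To our knowledge no bound was available for general families, apart from one which is linear in the number of time-steps.

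We show that there is no universal constant, and we measure the loss in two ways. For $n$ time-steps and any number of processes, the best ratio is \emph{exactly} $2n$ (Theorem~\ref{thm:2n}). For $m$ processes and no restriction on time, the best ratio $\RR(m)$ satisfies $\RR(2)=1$ and
\begin{equation}\label{eq:main}
c\,\frac{(\log m)^{3/2}}{(\log\log m)^2}\quad\le\quad\RR(m)\quad\le\quad c'\,(\log m)^3\log\log m\qquad(m\ge16)\,,
\end{equation}
with absolute constants $c,c'>0$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The results hold for every countably generated filtration on a standard Borel space (Theorem~\ref{thm:general}), so they contain the two-process theorems above. We have not determined the exact power of $\log m$ in \eqref{eq:main}.

\section{Applications}\label{sec:applications}

We begin with a setting in which the ratio has a direct meaning, and a small example showing where the difficulty lies.

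\subsection{Common random numbers}

Suppose that $m$ models are simulated from common randomness. Afterwards a user selects two models, a time $t$, and a statistic $h$ of the path up to $t$ with values in $[0,1]$. A coupling of ratio $C$ guarantees
\[
\Expect{(h(X^i)-h(X^j))^2}\quad\le\quad C\,d_t(i,j)\,,
\]
whatever the selection. A coupling designed for that pair and that time could not guarantee less than $d_t(i,j)$, as one sees by taking $h$ to be the indicator of the most discriminating event. So the ratio is the price of running the simulation before the question is known.

\subsection{Two coin flips with one outcome forbidden}\label{sec:coins}

For $z\in\{HH,HT,TH,TT\}$, let $X^z$ be uniform on the three outcomes other than $z$. Every pair has $d_2=1/3$. If only complete outcomes mattered, \citet[Theorem 2]{AS} would give a coupling in which each pair disagrees with probability at most $1/2$.

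Now impose \eqref{eq:ratio} at time $1$ as well. The first flips of $X^{HH}$ and $X^{HT}$ have the same law, so they must be equal to a common flip $A$, with $\Prob{A=H}=1/3$. Likewise $X^{TH}$ and $X^{TT}$ share a first flip $B$, with $\Prob{B=H}=2/3$. The events $A=B=H$ and $A=B=T$ then have the same probability $\alpha\le1/3$.

Consider the four pairs having one member from each group. If $A\ne B$, all four disagree. If $A=B=H$, then $X^{HH}\neq X^{HT}$, so at least two of them disagree, and similarly if $A=B=T$. Their average disagreement probability is thus at least $(1-2\alpha)+\alpha\ge2/3$. Keeping processes together at the first flip has raised the cost at the second. We shall see that this can recur at every step.

\section{Multiple \MEXIT\ for discrete-time finite state-space}\label{sec:finite}

Let $E$ be a finite set and consider laws on $E^n$. Following \citet{EKRR}, we call a word $x\in E^t$ a \emph{genealogy} of length $|x|=t$. The empty word represents the common starting point. We write $x\preceq z$ if $x$ is an initial segment of $z$, and call $z$ a \emph{child} of $x$ if also $|z|=|x|+1$. The initial segment of length $t$ of a path $X$ is $X_{\le t}$, and $X_{<t}=X_{\le t-1}$. For a measure $\nu$ on $E^n$, $\nu(x)$ is the mass of the paths beginning with $x$. Then
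\[
d_t(P,Q)\quad=\quad\sum_{|x|=t}(P(x)-Q(x))_+\quad=\quad\frac12\sum_{|x|=t}|P(x)-Q(x)|
\]
is a pseudo-metric which is non-decreasing in $t$, with $d_0=0$. We abbreviate $d_t(P_i,P_j)$ to $d_t(i,j)$.

\begin{defn}[Optimal ratios]
A coupling $(X^i)$ of laws $(P_i)$ has \emph{ratio} $C$ if $\mathbb{P}[X^i_{\le t}\ne X^j_{\le t}]\le C\,d_t(i,j)$ for all $i,j,t$. Let $\HH(n)$ be the least $C$ such that every finite family of laws on $E^n$, for every finite $E$, has a coupling of ratio $C$. Let $\RR(m)$ be the least $C$ such that every family of at most $m$ laws, for every finite $E$ and every $n$, has a coupling of ratio $C$.
\end{defn}

The couplings of a given finite family form a compact set, so these least values are attained when finite.

\begin{rem}\label{rem:causal}
In a coupling of finite ratio, $d_t(i,j)=0$ forces $X^i_{\le t}=X^j_{\le t}$ almost surely. Both of our lower bounds rest on this observation.
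\end{rem}

\subsection{Case of $n$ time-steps}

The upper bound comes from a known construction. It is the sequential Poisson functional representation of \citet[\S5]{LA1}, also familiar as sampling with shared Gumbel noise (\citet{DMS}). We include the short proof.

\begin{proposition}\label{prop:race}
All laws on $E^n$ can be coupled simultaneously so that, for any two laws $P,Q$ and any $t$, the corresponding paths separate by time $t$ with probability at most $2\sum_{s\le t}d_s(P,Q)$. In particular this coupling has ratio $2n$.
\end{proposition}

\begin{proof}
Attach independent unit exponential variables $\xi_y$ to the genealogies. From $x$, the process with law $P$ moves to the child $y$ minimizing $\xi_y/P(y)$. This has probability $P(y)/P(x)$, as required.

Suppose that the processes for $P$ and $Q$ are both at $x$, and let $y,z$ range over its children. If $P(y)\wedge Q(y)>0$, both choose $y$ with probability
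\[
\Big(\sum_z\frac{P(z)}{P(y)}\vee\frac{Q(z)}{Q(y)}\Big)^{-1}\quad\ge\quad\frac{P(y)\wedge Q(y)}{\sum_zP(z)\vee Q(z)}\,.
\]
So they part with conditional probability at most $\sum_y|P(y)-Q(y)|\big/\sum_zP(z)\vee Q(z)$. The probability that both reach $x$ is at most $P(x)\le\sum_zP(z)\vee Q(z)$. Summing over $|x|=s-1$ shows that they first differ at time $s$ with probability at most $2d_s(P,Q)$.
\end{proof}

This coupling never looks ahead, and for two processes it can be far from \MEXIT. Nevertheless its constant cannot be improved for large families. The example below places the one-step example of \citet[Proposition 6]{AS} on the leaves of a tree.

\begin{thm}\label{thm:2n}
For every $n\ge1$ we have $\HH(n)=2n$.
\end{thm}

\begin{proof}
Only the lower bound remains. Let $|E|=q\ge2$ and $\eps=1/(q^n-1)$. For $z\in E^n$ let $P_z$ be uniform on $E^n\setminus\{z\}$. Then $d_k(x,y)$ equals $\eps$ if $x_{\le k}\ne y_{\le k}$, and is zero otherwise. Take a coupling $(X^z)$ of ratio $C$. By Remark~\ref{rem:causal}, $X^z_{\le k}$ depends on $z$ only through $z_{\le k}$, almost surely.

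Choose $x,y$ uniformly from $E^n$, independently of each other and of the coupling. Put
\[
G_k\quad=\quad\{X^y_{\le k}=x_{\le k},\ X^x_{\le k}\ne x_{\le k}\}\,,\qquad a_k=\Prob{G_k}\,,
\]
so that $a_0=0$. For $k\geq1$ the marginal laws give
\[
a_k\quad\ge\quad\Expect{P_y(x_{\le k})-P_x(x_{\le k})}\quad=\quad\eps(1-q^{-k})\quad\ge\quad\eps(1-1/q)\,.
\]
The event $G_{k-1}$ and the symbol $X^y_k$ are determined by the coupling, $y$ and $x_{<k}$, so $x_k$ is independent of them. Since $G_k\cap G_{k-1}=G_{k-1}\cap\{x_k=X^y_k\}$, the event $A_k=G_k\setminus G_{k-1}$ has probability $a_k-a_{k-1}/q$.

On $A_k$ the paths $X^x$ and $X^y$ both begin with $x_{<k}$, and they first differ at time $k$. So the $A_k$ are disjoint, and their union $A$ satisfies
\begin{equation}\label{eq:A}
\Prob{A}\quad\ge\quad(1-1/q)\sum_{k=1}^na_k\quad\ge\quad n\eps(1-1/q)^2\,.
\end{equation}
Define $A'_k$ and $A'$ by interchanging $x$ and $y$. We now bound the probability of $A\cap A'=\bigcup_k(A_k\cap A_k')$.

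For $k\ge2$, the event $A_k\cap A'_k$ implies $x_1=y_1$ and $X^x\ne X^y$. These events therefore have total probability at most $C\eps/q$.

For $k=1$, write $X^z_1=\phi(z_1)$. On $A_1\cap A_1'$ we have $\phi(x_1)=y_1\ne x_1=\phi(y_1)$. If $u$ is a further independent uniform symbol, then on this event $\phi(u)$ differs from $\phi(x_1)$ or from $\phi(y_1)$. By the independence of $y_1$,
\[
\Prob{\phi(x_1)=y_1,\ \phi(u)\ne\phi(x_1)}\quad=\quad q^{-1}\,\Prob{\phi(u)\ne\phi(x_1)}\quad\le\quad C\eps/q\,,
\]
and the same holds with $x,y$ interchanged. Hence $\Prob{A\cap A'}\le3C\eps/q$, and
\[
C\eps\quad\ge\quad\Prob{X^x\ne X^y}\quad\ge\quad\Prob{A\cup A'}\quad\ge\quad2n\eps(1-1/q)^2-3C\eps/q\,.
\]
Thus $C\ge 2n(1-1/q)^2/(1+3/q)$. Now let $q\to\infty$.
\end{proof}

\begin{rem}
For $q=2$, \eqref{eq:A} alone gives $C\ge n/4$, and so $\RR(2^n)\ge n/4$. Padding these examples with zeros and taking all of them together produces a countable family of binary processes which has no coupling of finite ratio.
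\end{rem}

\subsection{Resuming \MEXIT\ from a given past}

For a bound which does not involve $n$, each process will follow a nearby guide. Distances change with time, so guides must sometimes be replaced. We therefore need a version of \MEXIT\ that can start from an arbitrary joint past. The first lemma isolates the proportional allocation of residual mass used by \citet{EKRR}.

\begin{lem}\label{lem:completion}
Let $\nu$ be a finite measure on $E^n$, and $b\ge0$ a function on genealogies. Suppose that $\bar b(x)=\sum_{z\succeq x}b(z)$ satisfies $\bar b(x)\le\nu(x)$ for all $x$, with equality for the empty word. Then there is a measure on pairs $(z,w)$ with $z\preceq w\in E^n$ whose marginals are $b$ and $\nu$.
\end{lem}

\begin{proof}
Put $r=\nu-\bar b\ge0$. For $|x|<n$, the sum of $r(y)$ over the children $y$ of $x$ is $r(x)+b(x)$. Insert mass $b(z)$ at each $z$. Working in order of length, pass all the mass present at $x$ to its children $y$ in proportion to $r(y)$. By induction, $y$ receives exactly $r(y)$ from its parent. So the final mass at $w\in E^n$ is $r(w)+b(w)=\nu(w)$. Recording where the mass was inserted gives the required measure.
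\end{proof}

\begin{lem}[Resumption Lemma]\label{lem:resume}
Let $P,Q$ be laws on $E^n$. Suppose that a path $Y$ with law $Q$ and a genealogy $U$ of length $s$, with $\Prob{U=x}=P(x)$ for $|x|=s$, are defined on one probability space. On an extension of that space there is a path $X$ with law $P$ such that $X_{\le s}=U$ and
\[
\Prob{X_{\le t}\ne Y_{\le t}}\quad\le\quad\Prob{U\ne Y_{\le s}}+d_t(P,Q)\qquad\text{for all }s\le t\le n\,.
\]
\end{lem}

\begin{proof}
Let $G=\{U=Y_{\le s}\}$ and $\nu(w)=\Prob{G,\,Y=w}$. Then $\nu\le Q$, and $\nu(x)\le P(x)$ when $|x|=s$. For $|x|\ge s$ set
\[
a(x)=\nu(x)\wedge P(x)\,,\qquad b(x)=a(x)-\sum_{y\text{ child of }x}a(y)\ \ge\ 0\,,
\]
and set $b(x)=0$ for $|x|<s$. Then $\bar b(x)=a(x)$ for $|x|\ge s$, and $\bar b(x)=\nu(x)$ for $|x|\le s$.

By Lemma~\ref{lem:completion} we can draw on $G$, conditionally on $Y$, an initial segment $Z$ of $Y$ with $\Prob{G,\,Z=z}=b(z)$. Off $G$ put $Z=U$. In both cases $Z\succeq U$. Therefore $\Prob{Z\succeq x}$ equals $P(x)$ if $|x|\le s$, and equals $a(x)\le P(x)$ if $|x|>s$. A second use of Lemma~\ref{lem:completion} lets us draw, conditionally on $Z$, a path $X\succeq Z$ with law $P$. Finally, for $t\ge s$,
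\[
\Prob{X_{\le t}=Y_{\le t}}\ \ge\ \Prob{G,\,|Z|\ge t}\ =\ \Prob{G}-\sum_{|x|=t}(\nu(x)-P(x))_+\ \ge\ \Prob{G}-d_t(P,Q)\,.\qedhere
\]
\end{proof}

The case $s=0$ is the two-process \MEXIT\ theorem, so $\RR(2)=1$.

\subsection{Partitions for growing distances}

The guides will be chosen from random partitions. Random ball carving goes back to \citet{Bartal}. It was adapted to growing distances by \citet{FGH}, building on \citet{CZ}. The version below also uses the device of \citet{Seymour} for selecting an annulus.

\begin{lem}\label{lem:partition}
Let $0=\rho_0\le\rho_1\le\dots\le\rho_n$ be pseudo-metrics on a set of $m\ge4$ points, and let $\Delta>0$. There are random partitions $\Pi_0,\dots,\Pi_n$, the first trivial and each refining the one before, such that all blocks of $\Pi_t$ have $\rho_t$-diameter at most $\Delta$, and
\[
\Prob{\Pi_t\text{ separates }i\text{ from }j}\ \le\ \beta\,\frac{\rho_t(i,j)}{\Delta}\,,\qquad\beta=20J\ln m\,,\quad J=\lceil\log_2\log_2m\rceil\,.
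\]
\end{lem}

\begin{proof}
We obtain $\Pi_t$ from $\Pi_{t-1}$ by making the following cut for as long as some block $S$ has $\rho_t$-diameter greater than $\Delta$. Two points of $S$ have disjoint closed balls of radius $\Delta/2$. So there is $v\in S$ for which $B(r)=\{u\in S:\rho_t(v,u)\le r\}$ satisfies $|B(\Delta/2)|\le|S|/2$. On $[0,\Delta/2]$ the function $\psi(r)=\ln(|S|/|B(r)|)$ is non-increasing, with values in $[\ln2,\ln m]$.

Put $w=\Delta/(2J)$. Since $2^J\ln2\ge\ln m$, some $r\in\{0,w,\dots,(J-1)w\}$ has $\psi(r)\le2\psi(r+w)$. Write $\lambda=\psi(r)$. Draw $\xi\in[0,1]$ with density proportional to $e^{-2\lambda u}$, and split $S$ into $B^*=B(r+w\xi)$ and its complement. Both parts are non-empty, so there are fewer than $m$ cuts altogether.

The density of $\xi$ at $u$ is
\[
2\lambda\,\Prob{\xi\ge u}+\frac{2\lambda e^{-2\lambda}}{1-e^{-2\lambda}}\quad\le\quad2\lambda\,\Prob{\xi\ge u}+e^{-\lambda}\,,
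\]
because $e^{-2\lambda}\le1/4$ and $\lambda e^{-\lambda}\le1/e<3/8$. Take $i,j\in S$ with $\rho_t(v,i)\le\rho_t(v,j)$. Given all earlier cuts, this cut separates them with probability at most
\[
\frac{\rho_t(i,j)}{w}\left(2\lambda\,\Prob{i\in B^*}+e^{-\lambda}\right).
\]
Let $D_i$ be the decrease, caused by this cut, in the logarithm of the size of the block containing $i$. If $i\in B^*$, then $D_i\ge\psi(r+w)\ge\lambda/2$, and also $D_i\ge\ln2\ge e^{-\lambda}$. If $i\notin B^*$, then $D_i\ge|B^*|/|S|\ge e^{-\lambda}$. So the expression in parentheses is at most $5\,\Expect{D_i}$.

Whichever of $i,j$ is nearer to $v$, the conditional probability of separation is thus at most $10J\rho_t(i,j)\Delta^{-1}\Expect{D_i+D_j}$. Sum over all cuts made up to a given time. The distances are non-decreasing, and the total decrease for each point is at most $\ln m$. This proves the bound.
\end{proof}

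\subsection{Case of $m$ processes: an upper bound}

\begin{thm}\label{thm:upper}
For $m\ge4$, with $\beta$ as in Lemma~\ref{lem:partition},
\[
\RR(m)\quad\le\quad48\,(1+2\log_2m)\,\big(1+\beta\lceil\log_2(2m)\rceil\big)\quad=\quad O(\log^3m\,\log\log m)\,.
\]
\end{thm}

\begin{proof}
Let $P_1,\dots,P_m$ be given. Put $\Delta_k=2^{-k}$, and choose $K\ge1$ so that $\Delta_K$ is smaller than every non-zero $d_t(i,j)$.

\emph{Cells.} For $1\le k\le K$, give the edge $ij$ of the complete graph the length $d_t(i,j)$ if this exceeds $\Delta_k/(2m)$, and length zero otherwise. Let $\rho^k_t$ be the shortest-path distance. It is non-decreasing in $t$, and $\rho_t^k\le d_t\le\rho^k_t+\Delta_k/2$. Lemma~\ref{lem:partition} with $\Delta=\Delta_k/2$ gives partitions $\Pi^k_t$ whose blocks have $d_t$-diameter at most $\Delta_k$. Let $\Pi^0_t$ be trivial. The \emph{level-$k$ cells} at time $t$ are the blocks of the common refinement of $\Pi^0_t,\dots,\Pi^k_t$. They become finer as $k$ or $t$ increases. Until the last step of the proof we condition on all these partitions.

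\emph{Leaders.} On each level we give every cell one of its members as leader, by the heavy-path rule of \citet{ST}. At time $n$ the choice is arbitrary. A cell at time $t-1$ has the same leader as a largest one of the time-$t$ cells inside it. Thus a leader remains a leader at all later times.

Let $\ell^k_t(i)$ be the leader of the level-$k$ cell containing $i$ at time $t$. Whenever $\ell^k_t(i)\ne\ell^k_{t-1}(i)$, that cell has at least halved in size, so this happens at most $\log_2m$ times. In that case the new leader $c=\ell^k_t(i)$ was not a leader at time $t-1$. We say that $c$ \emph{takes office} at $t$, with \emph{predecessor} $c^-=\ell^k_{t-1}(c)=\ell^k_{t-1}(i)$.

For $k\ge1$, call $u\in\{1,\dots,n\}$ a \emph{switching time} for $(k,i)$ if $u=1$ or if the pair $(\ell^k(i),\ell^{k-1}(i))$ changes between times $u-1$ and $u$. There are at most $1+2\log_2m$ of these.

\emph{Paths.} For each level $k$ and each leader $c$ on that level we construct a path $Y^{k,c}$ with law $P_c$. We proceed in order of $k$, and within a level in order of taking office. Level $0$ has one leader, whose path is simply sampled.

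Let $k\ge1$. The leader at time $0$ starts from the empty word. If $c$ takes office at $s\ge1$, we first draw $Y^{k,c}_{<s}$ maximally coupled with $Y^{k,c^-}_{<s}$, so that
\begin{equation}\label{eq:handover}
\Prob{Y^{k,c}_{<s}\ne Y^{k,c^-}_{<s}}\quad=\quad d_{s-1}(c,c^-)\quad\le\quad\Delta_k\,.
\end{equation}
Then, at each switching time $u$ for $(k,c)$ at which $c$ is a level-$k$ leader, we apply Lemma~\ref{lem:resume} with $U=Y^{k,c}_{<u}$ and $Y=Y^{k-1,p}$, where $p=\ell^{k-1}_u(c)$. We keep the resulting path up to the time just before the next switching time, or up to $n$ if there is none.

\emph{Errors between adjacent levels.} Fix $k\ge1$ and $i$, and let
\[
e_t\quad=\quad\Prob{Y^{k,\ell^k_t(i)}_{\le t}\ne Y^{k-1,\ell^{k-1}_t(i)}_{\le t}}\,,\qquad e_0=0\,.
\]
For $t\ge1$ write $c=\ell^k_t(i)$ and $p=\ell^{k-1}_t(i)$, and let $u\le t$ be the latest switching time for $(k,i)$. Up to time $t$ the points $c$ and $i$ share their cells on levels $k$ and $k-1$, and hence share their switching times. So Lemma~\ref{lem:resume} gives
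\[
e_t\quad\le\quad\Prob{Y^{k,c}_{<u}\ne Y^{k-1,p}_{<u}}+d_t(c,p)\,.
\]
Here $d_t(c,p)\le\Delta_{k-1}$. Each of $c$ and $p$ either was already the leader of $i$ on its level at time $u-1$, or took office at $u$ with that leader as predecessor. By \eqref{eq:handover}, the first term is therefore at most $\Delta_k+e_{u-1}+\Delta_{k-1}$. Hence $e_t\le e_{u-1}+3\Delta_{k-1}$, and by induction
\begin{equation}\label{eq:levels}
e_t\quad\le\quad3(1+2\log_2m)\,\Delta_{k-1}\,.
\end{equation}

\emph{The coupling.} Set $X^i=Y^{K,\ell^K_n(i)}$. Level-$K$ cells have diameter zero, so $X^i$ has law $P_i$. For the same reason the probability in \eqref{eq:handover} vanishes when $k=K$. Backward induction on $t$ then shows that $X^i_{\le t}=Y^{K,\ell^K_t(i)}_{\le t}$ almost surely.

Fix $i,j,t$, and let $\kappa$ be the first level at which $i$ and $j$ lie in different cells at time $t$. If there is no such level, then $X^i_{\le t}=X^j_{\le t}$ almost surely, and we set $\Delta_\kappa=0$. Otherwise $i$ and $j$ have the same leader on level $\kappa-1$. Summing \eqref{eq:levels} over $k\ge\kappa$, for both $i$ and $j$, gives
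\[
\Prob{X^i_{\le t}\ne X^j_{\le t}\;\middle|\;\text{partitions}}\quad\le\quad24(1+2\log_2m)\,\Delta_\kappa\,.
\]
It remains to average over the partitions. With $d=d_t(i,j)$, we have
\[
\Expect{\Delta_\kappa}\quad\le\quad\sum_{k=1}^K\Delta_k\,\Prob{\Pi^k_t\text{ separates }i\text{ from }j}\,.
\]
Terms with $\Delta_k\ge2md$ vanish, because then $\rho^k_t(i,j)=0$. Terms with $\Delta_k\le d$ sum to at most $2d$. At most $\lceil\log_2(2m)\rceil$ terms remain, and each is at most $2\beta d$. The theorem follows.
\end{proof}

\subsection{Case of $m$ processes: a super-logarithmic lower bound}

The example in Theorem~\ref{thm:2n} multiplies the number of processes at every step, and so yields only a logarithmic bound on $\RR(m)$. To do better we construct a block of $L$ time-steps which forces a ratio of order $\sqrt L$. We then arrange for $L$ such blocks to charge the same pairs of processes, while re-using a single index set.

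Fix an integer $L\ge3$, and put
\[
M=2L^3\,,\qquad N=16L^5\,,\qquad\eta=(2\ln L)^{-1/2}\,.
\]
A path consists of a sign $g_0\in\{\pm1\}$ followed by blocks $g^1,\dots,g^L\in\{\pm1\}^L$. Block $l$ ends at time $t_l=1+lL$, and $t_0=1$. Let $\mathbb{E}_0$ denote expectation for independent fair signs, and put $\|f\|=\frac12\mathbb{E}_0|f|$. If $\mathbb{E}_0f=0$ and $|f|\le1$, let $P_f$ be the law with density $1+f$. Then
\[
d_t(P_f,P_{f'})\quad=\quad\big\|\,\mathbb{E}_0[f-f'\mid\text{first }t\text{ signs}]\,\big\|\quad\le\quad\|f-f'\|\,.
\]
An \emph{index} is a pair $(\theta,v)$ with $\theta\in\{1,3,\dots,M-1\}^L$ and $v\in\{\pm1\}^L$. There are $M^L$ indices.

\begin{lem}\label{lem:grid}
Fix $1\le l\le L$ and $0<a\le1/(ML)$. For $\theta\in\{0,1,\dots,M\}^L$ let $X^\theta$ have law $P_f$ with $f=a\,g_0\langle\theta,g^l\rangle$. Suppose that these processes are coupled with ratio $C\le M/(2\sqrt L)$. If $(\theta,v)$ is a uniform random index, independent of the coupling, then
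\[
\Prob{X^\theta_{\le t_l}\ne X^{\theta+v}_{\le t_l}}\quad\ge\quad aL/4\,.
\]
\end{lem}

\begin{proof}
By Remark~\ref{rem:causal}, the first $t_{l-1}+k$ signs of $X^\theta$ almost surely depend on $\theta$ only through $\theta_{\le k}$. Denote them by $Z(\theta_{\le k})$. Write $\theta'=\theta+v$, fix $1\le k\le L$, and condition on $\theta_{<k}$ and $\theta'_{<k}$. The coupling inequality and the ratio bound give, respectively,
\begin{align*}
\Prob{Z(\theta'_{<k},0)\ne Z(\theta'_{<k},M)}\quad&\ge\quad aM/2\,,\\
\Prob{Z(\theta_{<k})\ne Z(\theta'_{<k})}\quad&\le\quad Ca\sqrt L/2\quad\le\quad aM/4\,.
\end{align*}
So with probability at least $aM/4$ the first of these events occurs and the second does not. When this happens, some two neighbours differ in the list
\[
Z(\theta'_{<k},0),\ \ Z(\theta_{<k},1),\ \ Z(\theta'_{<k},2),\ \ \dots,\ \ Z(\theta_{<k},M-1),\ \ Z(\theta'_{<k},M)\,.
\]
The $M$ neighbouring pairs correspond to the $M$ equally likely values of $(\theta_k,\theta'_k)$, which is independent of the list. Hence $X^\theta$ and $X^{\theta'}$ first differ at time $t_{l-1}+k$ with probability at least $a/4$. Now sum over $k$.
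\end{proof}

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $m\ge16$,
\[
\RR(m)\quad\ge\quad c\,(\log m)^{3/2}/(\log\log m)^2\,.
\]
\end{thm}

\begin{proof}
Let $W_0>0$ be small, and put $W_l=(2N)^lW_0$. For $1\le l\le L$ define
\[
a_l=\eta W_l/\sqrt L\,,\qquad F^l_\theta=a_l\,g_0\langle\theta,g^l\rangle\,,\qquad h_l=\eta\langle v,g^l\rangle/\sqrt L\,.
\]
Thus $F^l_{\theta+v}-F^l_\theta=W_l\,g_0h_l$, and $\|F^l_\theta\|\le MW_l/2$.

\emph{Routes.} For each index $(\theta,v)$ and each $0\le l\le L$ we construct a \emph{route} $\gamma_l$. This is a sequence $f_0,\dots,f_T$ of functions of the first $t_l$ signs, whose steps $\delta_u=f_u-f_{u-1}$ carry marks $\sigma_u\in\{-1,0,1\}$ satisfying
\begin{equation}\label{eq:marks}
\sum_u\sigma_u\delta_u\quad=\quad W_l\,g_0\,.
\end{equation}
The route $\gamma_0$ is the single step from $0$ to $W_0g_0$, with mark $1$. Given $\gamma_{l-1}=(f_0,\dots,f_T)$, the route $\gamma_l$ starts at $F^l_\theta$ and takes the following steps.
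\begin{enumerate}
\item Add $f_0$, with mark $0$.
\item Make $N$ round trips. In each, first add $\delta_u(1+\sigma_uh_l)$, with mark $\sigma_u$, for $u=1,\dots,T$. Then add $-\delta_u(1-\sigma_uh_l)$, with mark $-\sigma_u$, for $u=T,\dots,1$.
\item Subtract $f_0$, with mark $0$.
\end{enumerate}
By \eqref{eq:marks} for $\gamma_{l-1}$, a round trip has net displacement $2W_{l-1}g_0h_l$, and it contributes $2W_{l-1}g_0$ to the marked sum. So $\gamma_l$ satisfies \eqref{eq:marks} and ends at $F^l_{\theta+v}$.

Conditional expectation given the first $t_{l-1}$ signs annihilates $F^l_\theta$ and every term containing $h_l$. It therefore sends $\gamma_l$ to its \emph{shadow}: a step from $0$ to $f_0$, then $N$ round trips along $\gamma_{l-1}$, then a step back to $0$.

Our family consists of the laws $P_f$, where $f$ is a point of some route or is one of the $F^l_\theta$ with $\theta\in\{0,\dots,M\}^L$. Every such $f$ is $W_0g_0$ times a function of the other signs, and so has mean zero. We choose $W_0$ so that $|f|\le1$ throughout. A route has at most $(2N+2)^L$ steps, so the family has at most
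\begin{equation}\label{eq:size}
(L+1)(M+1)^L\big((2N+2)^L+2\big)\quad=\quad e^{O(L\ln L)}
\end{equation}
members.

\emph{Routes are short.} Let $\lambda_l$ be the sum of the norms of the steps of $\gamma_l$. The variable $h_l$ is symmetric, and Hoeffding's inequality gives
\[
\mathbb{E}_0|1\pm h_l|\ =\ 1+2\,\mathbb{E}_0(h_l-1)_+\ \le\ 1+2\int_1^\infty s\,e^{-s^2/(2\eta^2)}\,ds\ =\ 1+\frac{2\eta^2}{L}\ \le\ 1+\frac1L\,.
\]
Since $h_l$ is independent of the steps of $\gamma_{l-1}$, it follows that $\lambda_l\le2N(1+1/L)\lambda_{l-1}+MW_{l-1}$. We have $\lambda_0=W_0/2$ and $M/(2N)\le1/(2L)$. Dividing by $W_l$ and iterating, we obtain
\begin{equation}\label{eq:short}
\lambda_l\quad\le\quad(1+1/L)^L\,W_l\quad\le\quad3W_l\qquad(0\le l\le L)\,.
\end{equation}

\emph{Routes are often broken.} Consider a coupling of the family with ratio $C\le L^2$, and choose the index uniformly and independently of it. Say that a step is \emph{broken} by time $t$ if the processes at its two ends have separated by then. Let $S_l$ count the steps of $\gamma_l$ broken by time $t_l$. By \eqref{eq:short},
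\begin{equation}\label{eq:cost}
\Expect{S_l}\quad\le\quad3CW_l\,.
\end{equation}

Let $l\ge1$. By Remark~\ref{rem:causal}, a step of $\gamma_l$ is broken by time $t_{l-1}$ exactly when its shadow is. Thus at least $2NS_{l-1}$ steps are broken by then. Let $B$ be the event that any step of $\gamma_l$ is broken by time $t_{l-1}$. The shadow repeats the same steps, and each need be counted only once in a union bound, so
\[
\Prob{B}\quad\le\quad C\,(3W_{l-1}+MW_{l-1}/2)\quad\le\quad L^2MW_{l-1}\quad=\quad W_l/16\,.
\]
Let $A$ be the event that the processes at the two ends of $\gamma_l$ have separated by time $t_l$. Lemma~\ref{lem:grid} applies, since $L^2\le M/(2\sqrt L)$, and gives $\Prob{A}\ge\eta\sqrt L\,W_l/4$. On $A\setminus B$ some step is broken by time $t_l$, although none is broken by time $t_{l-1}$. Consequently $S_l\ge2NS_{l-1}+\mathbf 1_A-\mathbf 1_B$. As $\eta\sqrt L\ge1$, we get
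\[
\frac{\Expect{S_l}}{W_l}\quad\ge\quad\frac{\Expect{S_{l-1}}}{W_{l-1}}+\frac{\eta\sqrt L}{4}-\frac1{16}\quad\ge\quad\frac{\Expect{S_{l-1}}}{W_{l-1}}+\frac{\eta\sqrt L}{8}\,.
\]
Summing over $l$ and comparing with \eqref{eq:cost} yields
\[
C\quad\ge\quad\frac{L^{3/2}}{24\sqrt{2\ln L}}\,.
\]
This inequality also holds if $C>L^2$. For large $m$, \eqref{eq:size} allows us to take $L$ of order $\log m/\log\log m$, which proves the theorem. Bounded values of $m$ are covered by reducing $c$, since $\RR(m)\ge1$.
\end{proof}

\section{Multiple \MEXIT\ for general random processes}\label{sec:general}

Let $(\Omega,\F)$ be a standard Borel space and let $\mathbb{T}\subseteq\mathbb{R}$. Let $(\F_t)_{t\in\mathbb{T}}$ be an increasing family of countably generated sub-$\sigma$-algebras of $\F$. Two points have \emph{separated by time $t$} if some member of $\F_t$ contains exactly one of them. It suffices to test a countable generating family, so this is a measurable relation. Put $d_t(P,Q)=\sup_{A\in\F_t}|P(A)-Q(A)|$, and define the ratio of a coupling by \eqref{eq:ratio}.

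This setting includes sequences in a Polish space, and c\`adl\`ag paths in a Polish space (\citet[Chapter 3]{EK}), each with its natural filtration. In these cases separation by time $t$ means that the paths differ at some time $s\le t$.

\begin{thm}\label{thm:general}
In this setting the following hold.
\begin{enumerate}
\item[(i)] Any $m$ laws on $\Omega$ have a coupling of ratio $\RR(m)$. Here $\RR(2)=1$, and $\RR(m)$ satisfies \eqref{eq:main}.
\item[(ii)] If $\mathbb{T}$ has $n$ elements, then any family of laws on $\Omega$, of any cardinality, has a coupling of ratio $2n$.
\end{enumerate}
Neither $\RR(m)$ nor $2n$ can be replaced by a smaller constant.
\end{thm}

\begin{proof}
Optimality, and the bounds on $\RR(m)$, were established in Section~\ref{sec:finite}. Let $(P_i)_{i\in I}$ be the family, and let $C$ be the claimed ratio.

We first reduce to a countable set $\mathbb{T}_0$ of times. In case (ii) take $\mathbb{T}_0=\mathbb{T}$. In case (i) the function $D(t)=\sum_{i,j}d_t(i,j)$ is finite and non-decreasing. For each rational $r$ choose a countable cofinal subset of $\{t:D(t)\le r\}$, and let $\mathbb{T}_0$ be the union of these sets. Given $t\in\mathbb{T}$ and a rational $r>D(t)$, there is $t'\in\mathbb{T}_0$ with $t'\ge t$ and $D(t')\le r$. Then $d_{t'}(i,j)\le d_t(i,j)+r-D(t)$, and separation by $t$ implies separation by $t'$. So it is enough to prove \eqref{eq:ratio} on $\mathbb{T}_0$.

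Choose $A_1,A_2,\ldots\in\F$ which separate the points of $\Omega$ and include a generating family for each $\F_t$, $t\in\mathbb{T}_0$. The map $\omega\mapsto(\mathbf 1_{A_k}(\omega))_k$ is a Borel injection into $\mathcal K=\{0,1\}^{\mathbb N}$. By the Lusin--Souslin theorem (\citet[\S15.A]{Kechris}), it is a Borel isomorphism onto a Borel subset, which we identify with $\Omega$.

Let $\mathbb{T}_N$ be finite sets increasing to $\mathbb{T}_0$. Let $\mathcal A^N_t$ be the finite algebra generated by those $A_k$, $k\le N$, which belong to $\F_t$. As $t$ runs through $\mathbb{T}_N$, the atom of $\mathcal A^N_t$ containing $\omega$ defines a finite-state process. Its total variation distances are at most $d_t$. Couple these processes with ratio $C$, using the definition of $\RR(m)$ in case (i) and Proposition~\ref{prop:race} in case (ii). Then draw each $X^i$ from $P_i$ conditioned on its final atom. This gives a law $\mu_N$ on $\mathcal K^I$, with the product $\sigma$-algebra, whose marginals are the $P_i$ and which satisfies
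\begin{equation}\label{eq:finite}
\mu_N\big[\mathcal A^{N_0}_t\text{ separates }X^i\text{ from }X^j\big]\quad\le\quad C\,d_t(i,j)\qquad(N\ge N_0,\ t\in\mathbb{T}_{N_0})\,.
\end{equation}

Since $\mathcal K^I$ is compact, the sequence $(\mu_N)$ has a weak cluster point $\mu$. Its marginals are the $P_i$, so each coordinate lies in $\Omega$ almost surely. The event in \eqref{eq:finite} is determined by finitely many binary coordinates, so it is both open and closed, and the inequality passes to $\mu$. As $N_0\to\infty$, these events increase to the event of separation by time $t$. This proves \eqref{eq:ratio}.
\end{proof}

\begin{rem}
For $m=2$ the coupling inequality turns \eqref{eq:ratio} into an equality. For c\`adl\`ag paths, taking increasing limits in $t$ gives the corresponding statement for agreement on $[0,t)$. Thus the continuous-time theorem of \citet{EKRR} is recovered, with any Polish state-space in place of $\mathbb{R}$.
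\end{rem}

\section{Multiple \MEXIT\ for diffusions}\label{sec:diffusions}

The Brownian constructions of \citet{HJ} and \citet{LA2} use reflection on the line. Theorem~\ref{thm:general} needs no symmetry, and its constant does not depend on the dimension.

\begin{cor}
Let $b_1,\dots,b_m:[0,\infty)\times\mathbb{R}^p\to\mathbb{R}^p$ be bounded and measurable. The weak solutions of $dX^i_t=b_i(t,X^i_t)\,dt+dB^i_t$, $X^i_0=0$, where each $B^i$ is a standard Brownian motion, can be coupled so that for all $i,j,t$,
\[
\Prob{X^i_s\ne X^j_s\text{ for some }s\le t}\quad\le\quad\frac{\RR(m)}{2}\left(\mathbb{E}\int_0^t|b_i-b_j|^2(s,X^i_s)\,ds\right)^{1/2}.
\]
\end{cor}

\begin{proof}
By Girsanov's theorem, the relative entropy of the law of $X^i$ with respect to that of $X^j$ on $\F_t$ is $H=\frac12\mathbb{E}\int_0^t|b_i-b_j|^2(s,X^i_s)\,ds$. Pinsker's inequality gives $d_t(i,j)\le\sqrt{H/2}$. Now apply Theorem~\ref{thm:general}(i).
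\end{proof}

\section{Conclusion}

The \MEXIT\ theorem extends from two processes to any finite number $m$, at the cost of a factor which is polylogarithmic in $m$ and independent of both the time horizon and the state-space. This factor must grow faster than $\log m$. When the number of processes is unrestricted, the loss over $n$ steps is exactly $2n$. In that regime step-by-step sampling with shared noise is optimal in the worst case, and look-ahead brings no improvement.

The exponent in \eqref{eq:main} remains open, between $3/2$ and $3$. The three logarithms in Theorem~\ref{thm:upper} count the relevant scales, the cost of partitioning at one scale, and the changes of leader. Apart from Lemma~\ref{lem:resume}, that proof treats the $d_t$ as arbitrary increasing pseudo-metrics. A sharper bound may need to use the martingale structure of the likelihood ratios as well.

\end{document}
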